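\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\quad$\square$\end{trivlist}}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}

\def\R{{\mathbb R}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\vol{\mathrm{vol}}
\def\P{{\mathcal P}}
\def\L{{\mathcal L}}
\def\span{\mathrm{span}}

\title{The Hessian of the volume\\ and projections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The volumes of the $k$-dimensional coordinate projections of a convex body in $\R^d$ are the coefficients of a Lorentzian polynomial. Huang, Huh, Micha{\l}ek, Wang and Wang showed that for $(k,d)=(2,4)$ there are no further constraints. Huh's survey on volume polynomials poses the corresponding questions for $(3,5)$ and $(2,5)$.

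We answer both in the negative, even if limits of convex bodies are allowed. More generally, for $1\le k\le d-1$ the Lorentzian condition describes the closure of the set of projection volumes only when $k=1$, $k=d-1$, or $(k,d)=(2,4)$.

The proof views a matrix of projection volumes as a block of the Hessian of the volume. Because of the signature of the Hessian, a block of large corank forces the body to be assembled from planar pieces.
\end{abstract}

\section{Introduction}
\subsection{Projection volumes}
Since Minkowski it has been known that the volumes of the shadows of a convex body obey quadratic inequalities. A convex body here is a non-empty compact convex set. For $A\subset\R^d$ and $S\subset[d]=\{1,\dots,d\}$, we write $A_S$ for the projection of $A$ to the coordinates in $S$.

\begin{dfn}
Let $1\le k\le d-1$. Denote by $\P(k,d)$ the closure of the set of vectors $(\vol_k(A_S))_{|S|=k}$, where $A\subset\R^d$ is a convex body. Denote by $\L(k,d)$ the set of non-negative vectors $(v_S)_{|S|=k}$ for which the polynomial
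$$
\sum_{|S|=k} v_S\prod_{i\notin S}x_i
$$
is Lorentzian.
\end{dfn}

We need the following facts about Lorentzian polynomials \cite{BH}. They form a closed set, and they are closed under products. A polynomial of the above form with all $v_S>0$ is Lorentzian if and only if each of its partial derivatives of degree two has a Hessian with at most one positive eigenvalue. Finally, the Alexandrov--Fenchel inequality implies $\P(k,d)\subset\L(k,d)$.

In two cases the projection volumes form a symmetric matrix with zero diagonal:
$$
P(A)_{ij}=\vol_{d-2}(A_{[d]\setminus\{i,j\}}),\qquad Q(A)_{ij}=\vol_2(A_{ij}).
$$
Suppose that the off-diagonal entries are positive. For $P$, the Lorentzian condition says that $P$ has one positive eigenvalue. For $Q$, it says that for any four indices the numbers $\sqrt{Q_{ij}Q_{kl}}$, $\sqrt{Q_{ik}Q_{jl}}$, $\sqrt{Q_{il}Q_{jk}}$ satisfy the triangle inequalities. Equivalently, every $4\times4$ principal submatrix of $Q$ has one positive eigenvalue.

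\subsection{The realization problem}
The question whether the known inequalities between mixed volumes form a complete system goes back to Heine and Shephard \cite{She}. See \cite{AS} for further inequalities between mixed areas. For coordinate projections the question was taken up by Huang, Huh, Micha{\l}ek, Wang and Wang \cite{HHMWW}. They proved that six non-negative numbers are the projection areas of a convex body in $\R^4$ exactly when the above triangle inequalities hold. Thus $\P(2,4)=\L(2,4)$.

The two analogues in $\R^5$, for $P(A)$ and for $Q(A)$, appear as Conjectures 1.6 and 1.7 in Huh's survey \cite{Huh}. The first of them cannot be expected to hold without passing to limits. After reporting an approximation observed by Shouda Wang, the survey leaves open whether every non-negative symmetric $5\times5$ matrix with zero diagonal and at most one positive eigenvalue is a \emph{limit} of matrices $P(A)$. This is the question whether $\P(3,5)=\L(3,5)$.

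\subsection{The kernel of the Hessian as an obstruction}
Let $\tau=(1+\sqrt5)/2$, and put
\begin{equation}\label{eqn:C}
C_5=\begin{pmatrix}
0&1&\tau^2&\tau^2&1\\
1&0&1&\tau^2&\tau^2\\
\tau^2&1&0&1&\tau^2\\
\tau^2&\tau^2&1&0&1\\
1&\tau^2&\tau^2&1&0
\end{pmatrix},
\qquad
C_d=\big((i-j)^2\big)_{i,j=1}^d\quad\text{for }d\ge6.
\end{equation}
Each of these matrices has exactly one positive eigenvalue. We show that $C_d$ is not a limit of matrices $P(A)$ for any $d\ge5$, and that $C_5$ is not a limit of matrices $Q(A)$. This answers both questions in $\R^5$. It also determines all pairs $(k,d)$ with $\P(k,d)=\L(k,d)$.

The method comes from Izmestiev's work \cite{Izm} on the Colin de Verdi\`ere number. There the Hessian of the volume of a polytope is shown to have a single positive eigenvalue and a kernel with a geometric meaning. This produces matrices of large corank from polytopes. We argue in the opposite direction: we prescribe a matrix of large corank and ask what it forces on the body.

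The matrix $P(A)$ is the restriction of the Hessian of the volume to the coordinate segments. Since the Hessian has only one positive direction, every null vector of $P(A)$ is a null vector of the whole Hessian. The matrix $C_d$ has corank $d-3$, and the resulting $d-3$ relations determine the position of the facet normals of the shadows of $A$. What remains is an inequality for concave functions of one variable.

The passage from a null vector to an identity between area measures is classical in the study of equality in the Alexandrov--Fenchel inequality, see \cite[Section 7.4]{Sch} and \cite{SvH}. We do not need the description of the equality cases itself.

\subsection{Plan of the paper}
Section \ref{subsec:Hess} treats the Hessian of the volume on segments. Section \ref{subsec:Circ} introduces circular matrices, a class that contains all $C_d$. In Section \ref{subsec:Chains} we describe the bodies whose projection matrices are circular, and in Section \ref{subsec:Vol} we estimate their volumes. The main theorems are stated and proved in Section \ref{subsec:Main}.

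Section \ref{sec:Rem} discusses dimension four and what remains open. The Appendix reduces limits of projection matrices to a single convex body.

\section{From a null vector to the shape of the body}
\subsection{The Hessian of the volume on segments}\label{subsec:Hess}
For convex bodies $A,K,L\subset\R^d$ put
$$
\Phi_A(K,L)=\left.\frac{\partial^2\vol(A+sK+tL)}{\partial s\,\partial t}\right|_{s=t=0}=d(d-1)\,V(K,L,A,\dots,A),
$$
where $V$ is the mixed volume. We extend $\Phi_A$ bilinearly to formal linear combinations of convex bodies.

\begin{thm}\label{thm:Sign}
On the span of finitely many convex bodies, the form $\Phi_A$ has at most one positive eigenvalue.
\end{thm}

This is a restatement of the inequality $\Phi_A(K,L)^2\ge\Phi_A(K,K)\Phi_A(L,L)$, see \cite[Theorem 7.3.1]{Sch}. For polytopes with a common normal fan, $\Phi_A$ is the Hessian matrix studied in \cite{Izm}.

We write $u$ for the segment $[0,u]$. For $u\ne0$, let $S_u$ be $\|u\|$ times the surface area measure of the projection $A|u^\perp$, taken inside $u^\perp$. We regard $S_u$ as a measure on the unit sphere of $\R^d$ that is concentrated on $u^\perp$. The projection formula for mixed volumes \cite[Section 5.3]{Sch} gives
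\begin{equation}\label{eqn:Proj}
\Phi_A(K,u)=\int h_K\,dS_u,\qquad
\Phi_A(u,v)=\|u\wedge v\|\cdot\vol_{d-2}\big(A|\{u,v\}^\perp\big),
\end{equation}
where $h_K$ is the support function. In particular, $P(A)_{ij}=\Phi_A(e_i,e_j)$.

\begin{lem}\label{lem:Null}
Let $P_{ij}=\Phi_A(u_i,u_j)$ be positive for $i\ne j$. If $Pc=0$, then $\sum_i c_iS_{u_i}=0$.
\end{lem}
\begin{proof}
Let $K$ be a convex body. In the formal span of $K$ and the segments, consider $f=\sum c_i[0,u_i]$ and $g=[0,u_1]+[0,u_2]$. We have $\Phi_A(g,g)>0$ and $\Phi_A(f,g)=\Phi_A(f,f)=0$. By Theorem \ref{thm:Sign}, the form is negative semidefinite on the orthogonal complement of $g$. Hence the isotropic vector $f$ is orthogonal to this complement as well as to $g$. So $\Phi_A(K,f)=0$.

By \eqref{eqn:Proj}, the measure $\sum c_iS_{u_i}$ annihilates all support functions. Their differences are dense among the continuous functions on the sphere.
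\end{proof}

\subsection{Circular matrices}\label{subsec:Circ}
From now on indices are taken modulo $d$.

\begin{dfn}
A $d\times d$ matrix $P$ is called \emph{circular} if
$$
P_{ij}=s_is_j\|z_i-z_j\|^2,
$$
where all $s_i>0$ and $z_1,\dots,z_d$ are distinct points in cyclic order on the unit circle.
\end{dfn}

Since $\|z_i-z_j\|^2=2-2\langle z_i,z_j\rangle$, a circular matrix has one positive and two negative eigenvalues. Its image consists of the vectors $(s_i\alpha(z_i))_i$, where $\alpha$ is an affine function on the plane. The cross-ratios $P_{ij}P_{kl}/(P_{ik}P_{jl})$ do not depend on the factors $s_i$.

The matrix $C_5$ is circular, with $z_i$ the vertices of a regular pentagon. For $d\ge6$ the matrix $C_d$ is circular by stereographic projection of the points $1,\dots,d\in\R$.

\begin{lem}\label{lem:Supp}
Let $d\ge4$, and assume that the $d\times d$ matrix $(\Phi_A(u_i,u_j))$ is circular. Put
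$$
T_j=\span\{u_m\,|\,m\ne j,j+1\}.
$$
Then $S_{u_i}$ is supported on the union of the subspaces $T_j^\perp$ with $j\ne i-1,i$.
\end{lem}
\begin{proof}
Let $\sigma_m$ be the density of $S_{u_m}$ with respect to the sum of all $d$ measures. By Lemma \ref{lem:Null}, for almost every $x$ the vector $(\sigma_m(x))_m$ is orthogonal to the kernel of the matrix. So it lies in the image, that is, $\sigma_m(x)=s_m\alpha(z_m)$ for a non-zero affine function $\alpha$ depending on $x$.

This function is non-negative at the vertices of the convex polygon $z_1\dots z_d$. Hence it vanishes at two of them at most, and if at two, then they are consecutive. For $S_{u_i}$-almost every $x$ we have $\sigma_i(x)>0$. The zeros are then contained in a pair $\{j,j+1\}$ that avoids $i$. Finally, for almost every $x$, the inequality $\sigma_m(x)>0$ implies $x\perp u_m$.
\end{proof}

We will combine this with a standard fact.
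\begin{itemize}
\item[(H)] A convex body with interior points is the intersection of those supporting half-spaces whose normals lie in the support of its surface area measure.
\end{itemize}
Indeed, a point outside the body sees a piece of the boundary of positive area, and all supporting half-spaces along this piece exclude the point.

\subsection{Bodies with a circular matrix}\label{subsec:Chains}

\begin{dfn}
A convex set $A\subset\R^d$ is a \emph{chain along} a sequence $(j_1,\dots,j_m)$ of distinct indices if
$$
A_{j_1\dots j_m}=\{p\,|\,(p_{j_r},p_{j_{r+1}})\in A_{j_rj_{r+1}}\text{ for }r=1,\dots,m-1\}.
$$
\end{dfn}

A chain along a sequence is a chain along every subsequence, because the gaps can be filled in independently of each other.

\begin{lem}\label{lem:PChain}
Let $d\ge5$, let $A\subset\R^d$ have interior points, and let the $d\times d$ matrix $(\Phi_A(u_i,u_j))$ be circular. Then $u_1,\dots,u_d$ form a basis. In the coordinates of this basis, $A$ is a chain along $(i+1,i+2,\dots,i-1)$ for every $i$.
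\end{lem}
\begin{proof}
By Lemma \ref{lem:Supp} and (H) we have
\begin{equation}\label{eqn:Cyl}
A+\R u_i=\bigcap_{j\ne i-1,i}(A+T_j).
\end{equation}
Assume that $0$ is an interior point of $A$. Let $U$ be the linear map with $Ue_m=u_m$, and put $B=U^{-1}(A)$ and $N=\ker U$. The set $B$ has interior points and is the sum of a compact set and $N$. Taking preimages in \eqref{eqn:Cyl}, we see that $B$ is a chain along $(i+1,\dots,i-1)$ for every $i$. It remains to show that $N=0$.

The projection $B_{j,j+1}$ is invariant under translations by $N_{j,j+1}$. Suppose that $(1,0)\in N_{j,j+1}$. In the chain along $(j,\dots,j-2)$, the coordinate $p_j$ occurs only in the condition $(p_j,p_{j+1})\in B_{j,j+1}$. So this projection of $B$ is invariant under $\R e_j$, and $N$ contains a non-zero vector supported in $\{j-1,j\}$. This is impossible, since $\Phi_A(u_{j-1},u_j)>0$. In the same way $(0,1)\notin N_{j,j+1}$.

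Thus for $\lambda\in N$ we have $\lambda_j=0$ if and only if $\lambda_{j+1}=0$. If $N\ne0$, it is therefore a line spanned by a vector $\lambda$ without zero entries. Then $B_{j,j+1}$ is a strip, given by the condition that
$$
t_j=\frac{p_j}{\lambda_j}-\frac{p_{j+1}}{\lambda_{j+1}}
$$
lies in a compact interval of some length $w_j>0$.

By the chain property, the $d-2$ numbers $t_j$ with $j\ne i-1,i$ can be prescribed arbitrarily in their intervals at a point of $B$. Since $\sum_jt_j=0$, it follows that
$$
\sum_{j\ne i-1,i}w_j\le w_{i-1}+w_i.
$$
Summation over $i$ gives $d-2\le2$, a contradiction.
\end{proof}

In particular, such a body has the following property.
\begin{itemize}
\item[(T)] Whenever $i,j,k,l$ are distinct and in cyclic order, $A$ is a chain along $(j,k,l)$.
\end{itemize}
The same property follows from the corresponding assumption on areas.

\begin{lem}\label{lem:QChain}
If $A\subset\R^d$ is a convex body and $Q(A)$ is circular, then $A$ satisfies {\rm(T)}.
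\end{lem}
\begin{proof}
Denote the four indices by $1,2,3,4$, and let $B=A_{1234}$. The matrix $P(B)$ is obtained from $Q(B)$ by replacing every pair of indices with its complement. The quotients $r_{ab}=P(B)_{ab}/Q(B)_{ab}$ satisfy $r_{12}r_{34}=r_{13}r_{24}=r_{14}r_{23}$, so they have the form $t_at_b$ with $t_a>0$. Hence $P(B)$ is circular.

By Lemma \ref{lem:Supp}, the surface area measure of $A_{234}$ is supported on the two planes $x_2=0$ and $x_4=0$. If $A_{234}$ were flat, its normal would be an atom of this measure. Then $A_{34}$ or $A_{23}$ would have zero area, which is not the case. So $A_{234}$ has interior points, and (H) shows that $A$ is a chain along $(2,3,4)$.
\end{proof}

\subsection{Volumes of chains}\label{subsec:Vol}
In this section $d\ge5$, and $A\subset\R^d$ is a convex body that satisfies (T) and whose planar projections have positive area. We translate and rescale the coordinates so that $A_i=[0,1]$ for all $i$. We write
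$$
Z(j_1,\dots,j_m)=\vol_m(A_{j_1\dots j_m}),
$$
so that $Z(i)=1$.

\begin{lem}\label{lem:Square}
For every $k$ we have $A_{k-1,k+1}=[0,1]^2$.
\end{lem}
\begin{proof}
Let $k=2$. Apply (T) to $(5,1,3,4)$ and to $(2,3,4,1)$. We see that $A$ is a chain along $(1,3,4)$ and along $(3,4,1)$.

For $(p_3,p_4)\in A_{34}$, let $J$ be the set of those $p_1$ for which $(p_1,p_3,p_4)\in A_{134}$. By the first chain property $J$ depends only on $p_3$, and by the second it depends only on $p_4$. Hence $J$ is locally constant, and so constant, on the interior of $A_{34}$. This interior projects onto $0<p_3<1$. Taking closures, we get $A_{13}=J\times[0,1]$, and $J=A_1=[0,1]$.
\end{proof}

\begin{lem}\label{lem:Corr}
For every $k$ the following holds.
\begin{enumerate}
\item At least one of the areas $Z(k-1,k)$ and $Z(k,k+1)$ is at least $\frac12$.
\item If $A$ is a chain along $(k-1,k,k+1,\dots,m)$, then
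$$
Z(k-1,\dots,m)\ge\tfrac12\,Z(k-1,k)\,Z(k,\dots,m).
$$
For $m=k+1$ the constant $\frac12$ can be replaced by $\frac89$.
\end{enumerate}
The same is true with the cyclic order reversed.
\end{lem}
\begin{proof}
Introduce the intervals
$$
F(s)=\{t\,|\,(s,t)\in A_{k-1,k}\},\qquad G(t)=\{s\,|\,(s,t)\in A_{k-1,k}\},
$$
and define $F'(s)$ and $G'(t)$ in the same way with $k+1$ in place of $k-1$. In both cases $t$ is the coordinate $p_k$. Put
$$
l=\sup_s\min F(s),\qquad r=\inf_s\max F(s).
$$
The intervals $G(t)$ increase with respect to inclusion for $t\le r$ and decrease for $t\ge l$. For $l\le t\le r$ we have $G(t)=[0,1]$. The same holds for $G'$ with the corresponding numbers $l',r'$. By Lemma \ref{lem:Square}, every $F(s)$ meets every $F'(s')$. Therefore
\begin{equation}\label{eqn:lr}
l\le r',\qquad l'\le r.
\end{equation}

Let $\phi(t)$ be the length of $G(t)$. It is a concave function with integral $Z(k-1,k)$. By \eqref{eqn:lr}, at least one of the inequalities $l\le r$ and $l'\le r'$ holds. In the first case $\phi$ takes the value $1$, so its integral is at least $\frac12$. The second case is symmetric. This proves the first statement.

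Let $\psi(t)$ be the volume of the slice $p_k=t$ of $A_{k\dots m}$. By Brunn's theorem a positive power of $\psi$ is concave, and for $m=k+1$ the function $\psi$ itself is concave. By the chain property, $\psi(t)$ is the integral over $G'(t)$ of a non-negative function that does not depend on $t$. Moreover,
$$
Z(k,\dots,m)=\int_0^1\psi,\qquad Z(k-1,\dots,m)=\int_0^1\phi\psi.
$$

We claim that there is a point $t_0$ such that both $\phi$ and $\psi$ are non-decreasing on $[0,t_0]$ and non-increasing on $[t_0,1]$. There are three cases.
\begin{itemize}
\item If $l\le r$ and $l'\le r'$, then by \eqref{eqn:lr} we can take $t_0\in[l,r]\cap[l',r']$.
\item If $r<l$, then $[r,l]\subset[l',r']$. The function $\phi$ attains its maximum on $[r,l]$, and we take $t_0$ to be such a maximum point.
\item If $r'<l'$, then $[r',l']\subset[l,r]$, and we take a maximum point of $\psi$ in $[r',l']$.
\end{itemize}

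Let $\phi_-,\psi_-$ be the means over $[0,t_0]$, and $\phi_+,\psi_+$ the means over $[t_0,1]$. On an interval of length zero we use the value at $t_0$. Chebyshev's integral inequality on each of the two intervals gives
\begin{equation}\label{eqn:Cheb}
\int_0^1\phi\psi\ge t_0\phi_-\psi_-+(1-t_0)\phi_+\psi_+.
\end{equation}
By concavity, $\frac12\max\phi\le\phi_\pm\le\max\phi$. Hence the right-hand side is at least $\frac12\int\phi\int\psi$.

Now let $\psi$ be concave as well. The right-hand side of \eqref{eqn:Cheb} equals
$$
\int\phi\int\psi+t_0(1-t_0)(\phi_--\phi_+)(\psi_--\psi_+).
$$
We only need to consider a negative last term. By symmetry, let $\delta=\phi_--\phi_+$ and $\delta'=\psi_+-\psi_-$ be positive. Since $\delta\le\phi_+$ and $\delta'\le\psi_-$, we have
$$
\int\phi=\phi_++t_0\delta\ge(1+t_0)\delta,\qquad
\int\psi=\psi_-+(1-t_0)\delta'\ge(2-t_0)\delta'.
$$
It remains to note that
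$$
\frac{t_0(1-t_0)}{(1+t_0)(2-t_0)}=\frac{t_0(1-t_0)}{2+t_0(1-t_0)}\le\frac19 .
$$
\end{proof}

\subsection{Matrices that are not limits}\label{subsec:Main}

\begin{thm}\label{thm:P}
For every $d\ge5$, the matrix $C_d$ from \eqref{eqn:C} has exactly one positive eigenvalue but is not a limit of matrices $P(A)$ of convex bodies $A\subset\R^d$.
\end{thm}
\begin{proof}
The signature was found in Section \ref{subsec:Circ}. Suppose that $C_d$ is a limit. By Theorem \ref{thm:Limit} and Lemma \ref{lem:Metric} in the Appendix, $C_d=(\Phi_A(u_i,u_j))$ for a convex body $A$ with interior points and some vectors $u_i$.

By Lemma \ref{lem:PChain}, after a linear change of coordinates we may assume that $u_i$ is a positive multiple of $e_i$, that $A_i=[0,1]$, and that $A$ is a chain along $(i+1,\dots,i-1)$ for every $i$. Then $P=P(A)$ has the same cross-ratios as $C_d$.

Let $i$ and $j$ be non-consecutive. Omit $j$ from the chain along $(i+1,\dots,i-1)$. By Lemma \ref{lem:Square}, no condition links $p_{j-1}$ with $p_{j+1}$, so the projection is a direct product. Thus
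\begin{equation}\label{eqn:Prod}
P_{ij}=Z(i+1,\dots,j-1)\,Z(j+1,\dots,i-1).
\end{equation}

Let $d=5$. By Lemma \ref{lem:Corr} and the cyclic symmetry of $C_5$, we may assume that $Z(2,3)\ge\frac12$. From \eqref{eqn:Prod} and Lemma \ref{lem:Corr} we get
$$
\frac{P_{23}P_{14}}{P_{13}P_{24}}=\frac{Z(4,5,1)}{Z(4,5)\,Z(5,1)}\cdot Z(2,3)\ge\frac89\cdot\frac12=\frac49 .
$$
For $C_5$ this cross-ratio is $\tau^{-2}=0.381\ldots<\frac49$.

Let $d\ge6$. In the following formula the sequences starting with $7$ start with $1$ if $d=6$. By \eqref{eqn:Prod} and Lemma \ref{lem:Corr},
$$
\frac{P_{13}P_{46}}{P_{14}P_{36}}
=\frac{Z(4,\dots,d)}{Z(4,5)\,Z(5,\dots,d)}\cdot\frac{Z(7,\dots,2,3)}{Z(7,\dots,2)\,Z(2,3)}\ge\frac14 .
$$
For $C_d$ this cross-ratio is $\frac{16}{81}<\frac14$. In both cases we have a contradiction.
\end{proof}

\begin{thm}\label{thm:Q}
Every $4\times4$ principal submatrix of $C_5$ has exactly one positive eigenvalue, but $C_5$ is not a limit of matrices $Q(A)$ of convex bodies $A\subset\R^5$.
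\end{thm}
\begin{proof}
The principal submatrices are circular, which gives the first statement. Suppose that $C_5$ is a limit. By Theorem \ref{thm:Limit} and Lemma \ref{lem:Metric}, we have $C_5=Q(A)$ for a convex body $A$. By Lemma \ref{lem:QChain}, this body satisfies (T).

Rescale the coordinates so that $A_i=[0,1]$. This does not change the cross-ratios of $Q=Q(A)$. By Lemma \ref{lem:Square}, $Q_{13}=Q_{24}=Q_{14}=1$. By Lemma \ref{lem:Corr} and cyclic symmetry we may assume that $Q_{23}\ge\frac12$. Then
$$
\tau^{-2}=\frac{Q_{23}Q_{14}}{Q_{13}Q_{24}}\ge\frac12,
$$
which is false.
\end{proof}

\begin{thm}\label{thm:All}
Let $1\le k\le d-1$. Then $\P(k,d)=\L(k,d)$ if and only if $k=1$, or $k=d-1$, or $(k,d)=(2,4)$.
\end{thm}
\begin{proof}
For $k=1$ and $k=d-1$, every positive vector is realized by a box. So both sets are the non-negative orthant. The case $(2,4)$ is the theorem of \cite{HHMWW}.

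In the remaining cases put $d_0=\max\{5,k+2\}$, so that $d_0\le d$. Theorem \ref{thm:Q} for $k=2$ and Theorem \ref{thm:P} for $k\ge3$ give a vector $v\in\L(k,d_0)\setminus\P(k,d_0)$. Extend it by putting $v_S=0$ for $S\not\subset[d_0]$. This multiplies the polynomial by $x_{d_0+1}\cdots x_d$, so the extended vector lies in $\L(k,d)$. If it were a limit of projection vectors of bodies in $\R^d$, their projections to $\R^{d_0}$ would show that $v\in\P(k,d_0)$.
\end{proof}

\section{Concluding remarks}\label{sec:Rem}
\subsection{What fails in dimension four}
Lemma \ref{lem:Supp} holds for $d=4$, and circular matrices do occur there. For example, take the convex hull of the two squares $[-1,1]^2$ in the coordinate planes $13$ and $24$. It has $Q_{13}=Q_{24}=4$, and all other projection areas equal $2$.

The fifth index is used in three places. It rules out linearly dependent segments in Lemma \ref{lem:PChain}. It provides the second chain in Lemma \ref{lem:Square}. And it rules out the degenerate limits in Lemma \ref{lem:Metric}.

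The obstruction is specific to convex bodies. For an elliptic curve $E$, the graphs of multiplication by $i$ and by $j$ have intersection number $(i-j)^2$ on $E\times E$. So $C_d$ with $d\ge6$ is an intersection matrix of nef curves on an algebraic surface.

\subsection{The missing inequalities}
The matrices $C_d$ lie on the boundary of the Lorentzian set, but the failure is not confined to the boundary. Move the points $z_i$ slightly out of their plane, so that they become affinely independent. The matrix $(s_is_j\|z_i-z_j\|^2)$ then becomes non-singular, and so do its $4\times4$ principal submatrices. Each of them still has one positive eigenvalue. Since $\P(k,d)$ is closed, the sets $\L(d-2,d)\setminus\P(d-2,d)$ for $d\ge5$ and $\L(2,5)\setminus\P(2,5)$ have interior points.

Thus projection volumes satisfy inequalities that do not follow from the Lorentzian condition. Our proof uses compactness and does not give these inequalities explicitly. Finding them, and describing $\P(2,5)$ and $\P(3,5)$, remains open.

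\appendix
\section{Limits of projection matrices}
A sequence of bodies with convergent projection matrices need not converge, even after rescaling the coordinates. Here we show that the degenerate sequences produce only matrices of a special kind, and that circular matrices are not of this kind.

\subsection{Compactness}
Let $\Psi_A(u,v)$ denote either $\Phi_A(u,v)$ or the area
$$
\vol_2\{(\langle u,a\rangle,\langle v,a\rangle)\,|\,a\in A\}=\|u\wedge v\|\cdot\vol_2\big(A|\span\{u,v\}\big).
$$
The matrix $(\Psi_A(e_i,e_j))$ is $P(A)$ in the first case and $Q(A)$ in the second. In both cases the following holds.
\begin{enumerate}
\item $\Psi$ is continuous in $(A,u,v)$, is symmetric in $u$ and $v$, and satisfies $\Psi_A(u,v+tu)=\Psi_A(u,v)$.
\item $\Psi_A(u,\cdot)$ is a seminorm. For $\Phi_A$ this follows from \eqref{eqn:Proj}. The area is the integral over $t$ of the width of the slice $A\cap\{\langle u,a\rangle=t\}$ with respect to $v$, and each width is a seminorm.
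\item If $A$ lies between the balls of radii $1$ and $d$ about the origin, then $\Psi_A(u,v)/\|u\wedge v\|$ lies between positive constants that depend only on $d$.
\item An invertible affine change of $A$ can be compensated by a linear change of $u$ and $v$, up to a positive constant factor.
\end{enumerate}

\begin{dfn}
A matrix $P$ is a \emph{scaled metric} if $P_{ij}=s_is_j\rho_{ij}$, where all $s_i>0$ and $\rho$ is a metric on $[d]$.
\end{dfn}

\begin{thm}\label{thm:Limit}
Let $d\ge4$, and let $P$ be a limit of matrices $(\Psi_A(e_i,e_j))$ whose off-diagonal entries are positive in the limit. Then either $P$ is a scaled metric, or $P_{ij}=\Psi_A(u_i,u_j)$ for a convex body $A$ with interior points and some vectors $u_i$.

In the case of areas, the second alternative means that $P=Q(A')$ for the convex body $A'=\{(\langle u_i,a\rangle)_i\,|\,a\in A\}$.
\end{thm}
\begin{proof}
By continuity we may assume that the approximating bodies have interior points. John's theorem and property 4 allow us to write
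$$
P_{ij}=\lim_{\nu\to\infty}\frac{\Psi_{A^\nu}(u_i^\nu,u_j^\nu)}{r_i^\nu r_j^\nu}.
$$
Here $A^\nu$ lies between the balls of radii $1$ and $d$, the $u_i^\nu$ are unit vectors, and $r_i^\nu>0$. We drop the index $\nu$ from the vectors and the numbers, and pass to subsequences without further mention. In particular, $A^\nu$ converges to a body $A$ with interior points. After renumbering, $r_1\ge\dots\ge r_d$.

We write $\asymp$ for equality up to factors bounded away from $0$ and $\infty$. The numbers $\delta_{ij}=\|u_i\wedge u_j\|$ are the sines of the angles between the lines $\R u_i$. They satisfy the triangle inequality, and $\delta_{ij}\asymp r_ir_j$ by property 3. For $j\ge3$ we get
$$
r_1r_2\asymp\delta_{12}\le\delta_{1j}+\delta_{2j}\asymp r_1r_j .
$$
Hence $r_2\asymp\dots\asymp r_d$. Put $\epsilon=r_2^2$.

Suppose that $\epsilon$ stays away from zero. Since $r_1r_2\asymp\delta_{12}\le1$, all $r_i$ tend to positive limits. The limits of the vectors $u_i/r_i$ then give the second alternative.

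Now let $\epsilon\to0$. Put $J=[d]$ if $r_1/r_2$ is bounded, and $J=[d]\setminus\{1\}$ if $r_1/r_2\to\infty$. For $j\in J$ we have $\delta_{2j}=O(\epsilon)$. After changing the signs of some $u_j$ we can write $u_j=u_2+\epsilon w_j$ with bounded $w_j$. Let $u_2\to\bar u$, $w_j\to\bar w_j$ and $r_2/r_j\to s_j\in(0,\infty)$. For $i,j\in J$,
$$
\frac{\Psi_{A^\nu}(u_i,u_j)}{\epsilon}=\Psi_{A^\nu}(u_i,w_j-w_i)\longrightarrow\Psi_A(\bar u,\bar w_j-\bar w_i)=:\rho_{ij}.
$$
Thus $P_{ij}=s_is_j\rho_{ij}$ on $J$. By property 2 and the positivity of $P_{ij}$, the function $\rho$ is a metric on $J$.

It remains to treat the case $1\notin J$. By properties 2 and 3,
$$
|\Psi_{A^\nu}(u_1,u_j)-\Psi_{A^\nu}(u_1,u_2)|\le\Psi_{A^\nu}(u_1,\epsilon w_j)=O(\epsilon)=o(r_1r_2).
$$
Hence $P_{1j}=P_{12}\,s_j$ for $j\in J$. Choose $R\ge\max\rho_{ij}$, and put $\rho_{1j}=R$ and $s_1=P_{12}/R$. This exhibits $P$ as a scaled metric.
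\end{proof}

\subsection{Circular matrices are not scaled metrics}

\begin{lem}\label{lem:Metric}
A circular matrix of size $d\ge5$ is not a scaled metric.
\end{lem}
\begin{proof}
Otherwise there is a metric $\rho$ that is itself circular. Take four indices in cyclic order and call them $1,2,3,4$. Put $a=\rho_{12}$, $b=\rho_{23}$, $c=\rho_{34}$, $e=\rho_{41}$. Ptolemy's theorem gives
\begin{equation}\label{eqn:Ptol}
\rho_{13}\rho_{24}=(\sqrt{ac}+\sqrt{be})^2.
\end{equation}
Exchanging $2$ with $4$ or $1$ with $3$ if necessary, we may assume that $a+b\le c+e$ and $a+e\le b+c$. Then $c\ge a+|b-e|$, and therefore $a+b+e\le c+2\sqrt{be}$. By the triangle inequality,
\begin{align*}
\rho_{13}\rho_{24}\le(a+b)(a+e)&=be+a(a+b+e)\\
&\le be+ac+2a\sqrt{be}\le(\sqrt{ac}+\sqrt{be})^2 .
\end{align*}
By \eqref{eqn:Ptol}, equality holds throughout. Hence $a=c$, $b=e$ and $\rho_{13}=\rho_{24}=a+b$. So in every cyclically ordered quadruple the opposite sides are equal, and the diagonals are longer than the sides.

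Now use the actual indices $1,\dots,5$. The quadruples $(1,2,3,4)$ and $(1,2,3,5)$ give $\rho_{34}=\rho_{12}=\rho_{35}$. The quadruple $(1,3,4,5)$ gives $\rho_{35}>\rho_{34}$. This is a contradiction.
\end{proof}

\end{document}
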